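\documentclass[11pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A second moment proof of support propagation]{A second moment proof of instantaneous support propagation for $\Lambda$-Fleming-Viot processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hughes and Zhou proved that, at a fixed positive time, the closed support of a $\Lambda$-Fleming-Viot process with L\'evy mutation is almost surely stable under the jumps of the mutation process. We give a short proof of their theorem for every $\Lambda$ and every L\'evy process. It uses only the action of the generator on polynomials of degree one and two, the Cauchy-Schwarz inequality and L\'evy's zero-one law.
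\end{abstract}

\maketitle

\section{Introduction and main results} \label{s_intro}

\subsection{Introduction}
A $\Lambda$-Fleming-Viot process records the frequencies of genetic types in an infinite neutral population which evolves by resampling and mutation. The model goes back to Fleming and Viot \cite{FV1979}. In the generalization considered here, for which see Donnelly and Kurtz \cite{DK99}, one parent may replace a positive fraction of the population, and the genealogy is a $\Lambda$-coalescent in the sense of Pitman \cite{P1999} and Sagitov \cite{S1999}. We take the types to be points of $\R^d$ and let them mutate according to a L\'evy process.

The set of types present at a given time depends strongly on whether mutation can jump. With Brownian mutation, the support is compact as long as the coalescent comes down from infinity quickly enough; see Dawson and Hochberg \cite{DH82} for the classical case and Liu and Zhou \cite{LZ2012} for multiple collisions. With jumps, the support immediately contains everything that can be reached from it by jumping. This phenomenon, called instantaneous propagation, was found by Perkins \cite{P1990} for Dawson-Watanabe superprocesses, and was reproved and extended in that setting by Evans and Perkins \cite{EP1991} and Li and Zhou \cite{LZ2008}. Fleming-Viot processes lack the branching property of superprocesses, and for them the result was obtained only much later, by Hughes and Zhou \cite{HZ}. Their proof, the only earlier one known to us, is a multi-step analysis of the lookdown particle system.

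The purpose of this note is to show that the theorem follows in about a page from the martingale problem, with no reference to particles or genealogies.

\subsection{Statement of main result}
Let $\cM_1$ be the set of probability measures on $\R^d$ with the weak topology, and write $\mu(\phi)=\int\phi\,d\mu$. For a Borel measure $\mu$, finite or not, the closed support $S(\mu)$ consists of the points all of whose open neighbourhoods have positive measure. Its complement is $\mu$-null.

Mutation is specified by the generator of a L\'evy process, which acts on $\phi\in C_c^\infty=C_c^\infty(\R^d)$ by
\begin{equation} \label{e_A}
A\phi(x)=a\cdot\nabla\phi(x)+\tfrac12\nabla\cdot(Q\nabla\phi)(x)
+\int_{\R^d}\big(\phi(x+y)-\phi(x)-y\cdot\nabla\phi(x)1_{\{|y|<1\}}\big)\,\nu(dy).
\end{equation}
Here $a\in\R^d$, the matrix $Q$ is symmetric and positive semidefinite, and the L\'evy measure $\nu$ has no atom at $0$ and integrates $1\wedge|y|^2$. By Taylor's formula and dominated convergence, $A\phi$ is bounded and continuous. For $k\in\N$ and $\mu\in\cM_1$, the convolution $\nu^{(k)}*\mu$ is the image of $\nu^{\otimes k}\otimes\mu$ under $(y_1,\dots,y_k,x)\mapsto y_1+\dots+y_k+x$.

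Resampling is specified by a finite measure $\Lambda$ on $[0,1]$, through the rates
\[
\lambda_{n,k}=\int_{[0,1]}u^{k-2}(1-u)^{n-k}\,\Lambda(du),\qquad 2\le k\le n.
\]
For a monomial $F(\mu)=\prod_{i=1}^n\mu(\phi_i)$ with $\phi_1,\dots,\phi_n\in C_c^\infty$, put\footnote{The resampling term identifies the \emph{variables} indexed by $J$. This is how the function $F^J$ in \cite{HZ} must be read in order to agree with the lookdown construction and the moment formulae of that paper.}
\begin{equation} \label{e_gen}
\cA F(\mu)=\sum_{i=1}^n\mu(A\phi_i)\prod_{j\ne i}\mu(\phi_j)
+\sum_{\substack{J\subseteq\{1,\dots,n\}\\ \#J\ge2}}\lambda_{n,\#J}
\bigg(\mu\Big(\prod_{j\in J}\phi_j\Big)\prod_{i\notin J}\mu(\phi_i)-F(\mu)\bigg).
\end{equation}
The $(\Lambda,A)$-Fleming-Viot process $(Z_s)_{s\ge0}$ is the c\`adl\`ag Markov process in $\cM_1$ generated by $\cA$. In particular, for each monomial $F$,
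\begin{equation} \label{e_mp}
F(Z_s)-\int_0^s\cA F(Z_u)\,du\quad\text{is a martingale}
\end{equation}
in the filtration $(\cF_s)$ of $Z$. The initial state is arbitrary.

\begin{theorem}[Hughes and Zhou \cite{HZ}] \label{thm_main}
Let $\Lambda$ be any finite measure on $[0,1]$, let $A$ be any L\'evy generator, with L\'evy measure $\nu$, and let $Z$ be a $(\Lambda,A)$-Fleming-Viot process. Fix $t>0$. Almost surely,
\[
S(\nu^{(k)}*Z_t)\subseteq S(Z_t)\qquad\text{for every }k\in\N.
\]
In particular, $S(Z_t)=\R^d$ almost surely when $S(\nu)=\R^d$.
\end{theorem}

As in \cite{HZ}, the null set depends on $t$. This cannot be avoided: if $\Lambda(\{1\})>0$, there are random times at which $Z$ is a point mass. For exceptional times of stable superprocesses, see Hong and Mytnik \cite{HM}.

\subsection{Further discussion}
The argument of \cite{HZ}, which follows the plan of \cite{P1990}, has two stages. First, a ball charged by $\nu*Z_t$ is shown to receive a prescribed small mass at infinitely many of a carefully chosen sequence of times increasing to $t$. Second, this mass is shown to leave descendants in the ball at time $t$ with probability tending to one. Both stages decompose the population into ancestral clusters, and both rely on the speed at which the coalescent comes down from infinity \cite{BBL10}. Coalescents with dust, and the case $\Lambda(\{1\})>0$, are treated separately.

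We apply the second moment method directly to the mass in the ball at time $t$. During a time interval of length $h$, mutation brings in an expected mass of order $h$, and resampling gives a mass of that size a variance of order at most $h^2$. So the ball is charged at time $t$ with conditional probability bounded away from zero, given the past up to time $t-h$. There is no need to push this probability towards one, because L\'evy's zero-one law leaves it no other limit as $h\downarrow0$. The measure $\Lambda$ enters only through its total mass, so there are no cases to distinguish.

Several ingredients are already present in \cite{HZ}: conditioning on times just before $t$, bounding the first two moments, using a conditional zero-one law (there, the extended Borel-Cantelli lemma), evaluating the generator where a test function vanishes, and reducing to rational balls. We use none of the results of that paper. Our key step, Lemma~\ref{lemma_zero}, is a semimartingale form of the familiar fact that Feller's diffusion with immigration has no atom at zero. In the opposite direction, Hughes and Ortgiese \cite{HO} also treat the mass of a region as a non-negative semimartingale, and use a \emph{lower} bound on its quadratic variation to prove compact support at almost all times for certain lattice systems.

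\subsection{Organization of the paper}
Section~\ref{s_mp} writes out the two cases of \eqref{e_mp} that we need. Section~\ref{s_pf} contains the key lemma and the proof of Theorem~\ref{thm_main}.

\section{The martingale problem} \label{s_mp}

Let $\sigma=\lambda_{2,2}=\Lambda([0,1])$. Given $\phi\in C_c^\infty$ with $0\le\phi\le1$, define the bounded c\`adl\`ag processes
\begin{equation} \label{e_def}
Y_s=Z_s(\phi),\qquad \beta_s=Z_s(A\phi),\qquad
\gamma_s=2Y_s\beta_s+\sigma\big(Z_s(\phi^2)-Y_s^2\big).
\end{equation}
For $F(\mu)=\mu(\phi)$ and $F(\mu)=\mu(\phi)^2$, property \eqref{e_mp} says that
\begin{equation} \label{e_mart}
Y_s-\int_0^s\beta_u\,du\qquad\text{and}\qquad Y_s^2-\int_0^s\gamma_u\,du\qquad\text{are martingales.}
\end{equation}
Since $0\le Z_s(\phi^2)-Y_s^2\le Y_s$, the constant $C=2\|A\phi\|_\infty+\sigma$ satisfies
\begin{equation} \label{e_bounds}
|\beta_s|\le C\qquad\text{and}\qquad|\gamma_s|\le CY_s\qquad\text{for all }s\ge0.
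\end{equation}

We also need the standard fact that $Z$ does not jump at a fixed time $t>0$. To verify it, note that for $0\le r<t$, \eqref{e_mart} and \eqref{e_bounds} give
\[
\E\big[(Y_t-Y_r)^2\big]=\E\big[Y_t^2-Y_r^2\big]-2\,\E\big[Y_r(Y_t-Y_r)\big]
=\E\int_r^t(\gamma_s-2Y_r\beta_s)\,ds\le3C(t-r).
\]
Hence $Z_{t-}(\phi)=Z_t(\phi)$ almost surely. Countably many such $\phi$ suffice to determine a measure, so
\begin{equation} \label{e_nojump}
Z_{t-}=Z_t\quad\text{almost surely.}
\end{equation}

\section{Proof of main result} \label{s_pf}

We use L\'evy's zero-one law in the following form \cite[Theorem~14.2]{W91}. Suppose that a bounded random variable $\xi$ is almost surely equal to one that is measurable with respect to $\cF_{t-}=\bigvee_{r<t}\cF_r$. Then $\E[\xi\,|\,\cF_r]\to\xi$ almost surely and in $L^1$ as $r$ increases to $t$ along a sequence.

\begin{lemma} \label{lemma_zero}
Let $Y\ge0$, $\beta$ and $\gamma$ be bounded, adapted, c\`adl\`ag processes satisfying \eqref{e_mart}, and \eqref{e_bounds} for some constant $C$. Let $t>0$, and suppose that $Y_{t-}=Y_t$ and $\beta_{t-}=\beta_t$ almost surely. Then $\beta_t\le0$ almost surely on $\{Y_t=0\}$.
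\end{lemma}

\begin{proof}
For $0\le r<t$, write
\[
h=t-r,\qquad \E_r=\E[\,\cdot\,|\,\cF_r],\qquad p_r=\bP(Y_t>0\,|\,\cF_r),\qquad
\bar\beta_r=\frac1h\int_r^t\beta_s\,ds.
\]
The first martingale in \eqref{e_mart} gives $\E_r[Y_s]\le Y_r+Ch$ for $s\in[r,t]$. The second then gives
\[
\E_r[Y_t^2]\le Y_r^2+C\int_r^t\E_r[Y_s]\,ds\le Y_r^2+Ch(Y_r+Ch)\le(Y_r+Ch)^2.
\]
By the first martingale again and the Cauchy-Schwarz inequality,
\[
Y_r+h\,\E_r[\bar\beta_r]=\E_r\big[Y_t1_{\{Y_t>0\}}\big]\le(Y_r+Ch)\sqrt{p_r}\le Y_r+Ch\sqrt{p_r}.
\]
Cancelling $Y_r$ and dividing by $h$, we arrive at
\begin{equation} \label{e_key}
\E_r[\bar\beta_r]\le C\sqrt{p_r}.
\end{equation}

Now let $r\uparrow t$ along a sequence. Since $Y_t$ and $\beta_t$ agree almost surely with their left limits, L\'evy's law applies to $1_{\{Y_t>0\}}$ and to $\beta_t$. The right side of \eqref{e_key} therefore tends almost surely to $C1_{\{Y_t>0\}}$. The left side tends to $\beta_t$ in $L^1$, because $\bar\beta_r\to\beta_{t-}=\beta_t$ boundedly and
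\[
\big\|\E_r[\bar\beta_r]-\beta_t\big\|_1\le\big\|\bar\beta_r-\beta_t\big\|_1+\big\|\E_r[\beta_t]-\beta_t\big\|_1.
\]
Thus $\beta_t\le C1_{\{Y_t>0\}}$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $B=B(x_0,\rho)$ be an open ball. Define $\phi(x)=\exp(-1/(\rho^2-|x-x_0|^2))$ for $x\in B$ and $\phi(x)=0$ otherwise. Then $\phi\in C_c^\infty$, $0\le\phi\le1$ and $\{\phi>0\}=B$. As $\phi$ and all its derivatives vanish outside $B$, formula \eqref{e_A} reduces to
\[
A\phi(x)=\int_{\R^d}\phi(x+y)\,\nu(dy),\qquad x\notin B.
\]
Let $Y$, $\beta$ and $\gamma$ be as in \eqref{e_def}. They satisfy the hypotheses of Lemma~\ref{lemma_zero}, by \eqref{e_mart}, \eqref{e_bounds} and \eqref{e_nojump}. On the event $\{Z_t(B)=0\}=\{Y_t=0\}$ we therefore have, almost surely,
\[
(\nu*Z_t)(\phi)=\int_{B^c}\int_{\R^d}\phi(x+y)\,\nu(dy)\,Z_t(dx)=Z_t(A\phi)=\beta_t\le0,
\]
and so $(\nu*Z_t)(B)=0$. Outside a single null set, this holds for all balls with rational centre and radius. The complement of $S(Z_t)$ is a union of such balls with $Z_t(B)=0$. Hence
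\begin{equation} \label{e_one}
S(\nu*Z_t)\subseteq S(Z_t)\quad\text{almost surely.}
\end{equation}

The rest is deterministic. Fix an outcome for which \eqref{e_one} holds, and put $S=S(Z_t)$. If $x\in S$ and $y\in S(\nu)$, then for every $\epsilon>0$,
\[
(\nu*Z_t)\big(B(x+y,2\epsilon)\big)\ge\nu\big(B(y,\epsilon)\big)\,Z_t\big(B(x,\epsilon)\big)>0,
\]
so $x+y\in S$ by \eqref{e_one}. By induction, $x+y_1+\dots+y_k\in S$ whenever $x\in S$ and $y_1,\dots,y_k\in S(\nu)$. Since $Z_t$ and $\nu$ are carried by their supports, $\nu^{(k)}*Z_t$ is carried by the closed set $S$. That is, $S(\nu^{(k)}*Z_t)\subseteq S$ for every $k$. Finally, $S$ is non-empty and contains $S+S(\nu)$, so $S=\R^d$ if $S(\nu)=\R^d$.
\end{proof}

We close by noting that the proof used nothing about $Z$ beyond its c\`adl\`ag paths and \eqref{e_mart}. Theorem~\ref{thm_main} therefore also holds for the $\Xi$-Fleming-Viot processes of \cite{BBMST} with L\'evy mutation. Simultaneous multiple collisions are invisible in a sample of size two, so these processes satisfy \eqref{e_mart} with $\sigma$ equal to the rate at which two lineages coalesce.

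\end{document}
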